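\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Pp}{\operatorname{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cls}[1]{\langle #1\rangle}

\title{Imaginaries in products, by counting colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derakhshan and Hrushovski showed that the imaginaries of an infinite product, with or without the ideal of finite sets of indices, reduce weakly to those of the factors. We give a short elementary proof of their theorems for atomic Boolean-valued models (Theorem~\ref{at}), atomless ones (Theorem~\ref{atless}), and those with a distinguished ideal (Theorem~\ref{mixed}). A definable set is described by colouring the disjoint union of the factors and counting colours; we show that the colours can be chosen canonically. The ideal is removed by taking a limit along it. The proof uses no descriptive set theory, no liaison groups, and no earlier result on imaginaries in Boolean algebras.
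\end{abstract}

\maketitle

\section{Introduction}

\subsection{Products and their truth values}
A first-order statement about a product $\prod_{i\in I}M_i$ can be tested in two stages. One records, for finitely many formulas, the set of indices at which each holds. One then asks a question about these sets in the Boolean algebra $\Pp(I)$. This is the content of the theorems of Mostowski \cite{Mo} and of Feferman and Vaught \cite{FV}. It suggests regarding the product as a single model with truth values in $\Pp(I)$, and then allowing other algebras. An atomless algebra appears on reducing modulo the finite sets. An algebra with a distinguished ideal is needed for restricted products, such as the adele ring.

These theorems list the definable sets, but one set can occur on the list in many ways. Our concern is to choose among its descriptions.

\subsection{Imaginaries}
Every definable set $Z$ has a canonical parameter in Shelah's $M^{eq}$. Following Poizat \cite{Po}, a theory \emph{eliminates imaginaries} (has EI) if this parameter is always interdefinable with a tuple of real elements. It has \emph{weak EI} if every $Z$ has a \emph{weak code}: a finite real tuple over which $Z$ is definable, and which is algebraic over the canonical parameter of $Z$.

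Let $T$ be a theory in a many-sorted language $L$. We do not require $T$ to be complete, but we assume
\begin{center}
($\clubsuit$)\quad every sort of $T$ has a $0$-definable element.
\end{center}
Let $(M_i)_{i\in I}$ be an infinite family of models of $T$. Write $M^\sharp$ for their product, with the sort $B=\Pp(I)$ and the maps $[\phi(a)]=\{i: M_i\models\phi(a(i))\}$. Write $M^\flat$ for its expansion by the ideal of finite sets. A $0$-definable equivalence relation $E$ on a finite product $D$ of sorts induces two relations on $\prod_i D(M_i)$: equivalence at every index, $E^\sharp$, and equivalence at all but finitely many indices, $E^\flat$. We count $B$ among the sorts $D/E^\sharp$, as the power of a two-element sort.

\begin{thm*}[Derakhshan--Hrushovski \cite{DH}]\leavevmode
\begin{enumerate}
\item $M^\sharp$ has weak EI in the sorts $D/E^\sharp$.
\item $M^\flat$ has weak EI in the sorts $D/E^\sharp$ and $D/E^\flat$.
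\end{enumerate}
\end{thm*}

As in \cite{DH}, this follows from statements about arbitrary Boolean-valued models. We prove all three of them, Theorems \ref{at}, \ref{atless} and \ref{mixed}, under the original hypotheses.

Several special cases were known earlier. Weak EI is due to Truss \cite{Tr} for atomless Boolean algebras, to Newelski and Wencel \cite{NW} for algebras with finitely many atoms, and to Wencel \cite{We} for atomic algebras. Stonestrom \cite{St} proved it for $(\Nn,\cdot)$.

The proof in \cite{DH} reduces the atomic case to a power of a finite set. That power is analysed using Wencel's theorem, liaison groups, theorems on smooth Borel equivalence relations \cite{BK,HKL}, and an auxiliary almost strongly minimal structure. The atomless case is then deduced from the atomic one, and a second argument from descriptive set theory deals with the ideal. Derakhshan and Hrushovski point out another route to the atomic case, through the results on smoothness of Benedikt and Hrushovski \cite{BH}. They also suggest that a more direct proof should exist.

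The proof given here needs only compactness and saturated models. View a point of $\prod_i D(M_i)$ as a section of $\Omega=\coprod_i D(M_i)\to I$. For a definable set $Z$ there is a finite colouring of $\Omega$ such that membership of $x$ in $Z$ depends only on how many points of each colour $x$ has, counted up to a threshold. Each colour is coded by elimination of imaginaries in the factors. So it is enough to find colours that depend on $Z$ alone. In \S\ref{sec:at} we associate with $\omega\in\Omega$ the operation ``add one more point of the colour of $\omega$''. This operation turns out to be independent of the colouring, and it serves as the new colour of $\omega$. The atomless case (\S\ref{sec:atless}) is a short maximality argument. In \S\ref{sec:mixed} a limit along the ideal separates $Z$ into sets definable without the ideal and sets definable in the quotient.

Some of the ingredients are borrowed. The operations in \S\ref{sec:at} imitate the transition monoid of an automaton, and \eqref{anti} below is the familiar $\mathcal J$-triviality of commutative aperiodic monoids; see \cite{Pin}. At finitely many indices we use an equivalence relation from \cite[\S3]{DH}. Intersecting two supports to obtain a least one, as in \S\ref{sec:atless}, is a traditional method, used for instance in \cite{St}. Slicing $Z$ along the classes modulo the ideal is the plan of \cite[\S5]{DH}, and the last step of \S\ref{sec:mixed} is the usual argument for a product of two structures \cite[Lemma 2.7]{Hr}.

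\section{Preliminaries}

\subsection{Boolean-valued models}
A model $M$ of $T^{boole}$ consists of a set $S(M)$ for each sort $S$ of $L$, a Boolean algebra $B$, and a map $a\mapsto[\phi(a)]\in B$ for each $L$-formula $\phi$. The axioms of \cite[\S2]{DH} can be put as follows.
\begin{itemize}
\item[(B1)] For fixed $a$, the map $\phi\mapsto[\phi(a)]$ is a Boolean homomorphism on formulas modulo $T$. These maps respect substitution of variables. If $[a=a']=1$ then $a=a'$.
\item[(B2)] Given $a,a'$ of the same sort and $v\in B$, there is $c$ with $[c=a]\ge v$ and $[c=a']\ge 1-v$. We write $c=a*_va'$.
\item[(B3)] Given $\phi(x,y)$ and $a$, there is $c$ with $[\phi(c,a)]=[\exists x\,\phi(x,a)]$.
\end{itemize}
The axioms extend at once to tuples. By (B1) and (B3), each $0$-definable function of $T$ induces a $0$-definable function on $M$.

\subsection{Three extensions}
The theory $T_{at}$ adds that $B$ is atomic (possibly finite), and $T_{atomless}$ adds that $B$ is atomless. For $b$ in an atomic algebra, $|b|\in\Nn\cup\{\infty\}$ is the number of atoms below $b$.

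The theory $T_{mixed}$ extends $T_{at}$ by a predicate for a proper ideal $J$ such that $B/J$ is atomless. Every atom then lies in $J$, so $|b|=\infty$ for $b\notin J$. Identifying $a$ with $a'$ when $[a\ne a']\in J$ gives a structure $\bar M$ with algebra $B/J$. The axioms pass to the quotient, so $\bar M\models T_{atomless}$. The sorts of $\bar M$ count as real sorts of $T_{mixed}$, and the projection $\pi:M\to\bar M$ is in the language.

\subsection{Conventions}
From now on $T$ has EI and satisfies $\clubsuit$. We add to $T$ a sort $\two$ consisting of two named elements $0,1$. Each new formula is a Boolean combination of old formulas and equations $u=1$, so both hypotheses persist. In a model of $T^{boole}$ the new sort is just $B$, through $u\mapsto[u=1]$. Hence variables and parameters from $B$ need no separate treatment.

For every $\phi(x,y)$ there is now a $0$-definable function $f$ with
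\begin{equation}\label{uei}
T\models\quad f(y)=f(y')\ \leftrightarrow\ \forall x\,(\phi(x,y)\leftrightarrow\phi(x,y')).
\end{equation}
Indeed, the right side is an equivalence relation. By EI and compactness there are finitely many $0$-definable partial functions that satisfy \eqref{uei} on their domains, these domains being unions of classes that together cover all $y$. Extend each function by a $0$-definable element. Let $f$ list the extensions and the characteristic functions of the domains.

Let $M$ be a sufficiently saturated and strongly homogeneous model of one of the three theories, and let $D$ be a finite product of sorts of $L$. A \emph{predicate} is a map $U:D(M)\to B$ of the form $U(x)=[\phi(x,a)]$, with $a$ a tuple from $M$. Under pointwise operations the predicates form a Boolean algebra $\CA$. It contains the constant maps, and $\Aut(M)$ acts on it. ``Definable'' allows parameters. For a definable set $Z$, let $G_Z$ be the group of automorphisms preserving $Z$.

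The next lemma is the Feferman--Vaught theorem combined with quantifier elimination for the three kinds of algebra (cf.\ \cite{FV,DM,DH}). We include a proof for completeness.

\begin{lem}\label{fv}
Every definable subset of $D(M)$ is given by a finite Boolean combination of conditions of the following forms, with $U\in\CA$ and $n\in\Nn$:
\begin{itemize}
\item $|U(x)|\ge n$, for $T_{at}$;
\item $U(x)=0$, for $T_{atomless}$;
\item $|U(x)|\ge n$ and $U(x)\in J$, for $T_{mixed}$.
\end{itemize}
\end{lem}

\begin{proof}
The sorts of $\bar M$ are interpretable in the others and may be ignored. Say that $b,b'\in B$ have the same \emph{size} if they satisfy the same conditions of the relevant forms. The size of a disjoint join is determined by the sizes of its parts.

If $b,b'$ have the same size, any finite partition of $b$ can be matched, size for size, by a partition of $b'$. It suffices to see this for two parts. A part with finitely many atoms is matched by choosing atoms. If $|b'|=\infty$, saturation gives $u\le b'$ with $|u|=|b'-u|=\infty$, and with $u\in J$ in the mixed case. The remaining cases are those of two nonzero parts in the atomless algebra $B$ or $B/J$, and these follow from atomlessness.

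Write $a\sim a'$ if $[\phi(a)]$ and $[\phi(a')]$ have the same size for every $\phi$. Given $a\sim a'$ and an element $c$, we seek $c'$ with $ca\sim c'a'$. By saturation we need only treat finitely many formulas $\phi_1(x,y),\dots,\phi_k(x,y)$, and we may take them to be exclusive and exhaustive. For $s\subseteq\{1,\dots,k\}$ let $\psi_s(y)$ say that $\{j:\exists x\,\phi_j(x,y)\}=s$. The elements $[\psi_s(a)\wedge\phi_j(c,a)]$, $j\in s$, partition $[\psi_s(a)]$. Match them by a partition $(b_{s,j})_{j\in s}$ of $[\psi_s(a')]$. By (B3) and (B2) there is $c'$ with $[\phi_j(c',a')]\ge b_{s,j}$ for all $s$ and $j\in s$. Then $[\phi_j(c',a')]=\bigvee_{s\ni j}b_{s,j}$ has the same size as $[\phi_j(c,a)]$.

Thus $\sim$ is a back-and-forth system. It preserves atomic formulas, since each of them is equivalent to some $[\phi]=0$ or $[\phi]\in J$. So $a\sim a'$ implies that $a,a'$ have the same type, and compactness gives the lemma.
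\end{proof}

\begin{lem}\label{code}
Let $Z\subseteq D(M)$ be definable, and let $\CF\subseteq\CA$ be a finite $G_Z$-invariant set. If every automorphism fixing each member of $\CF$ preserves $Z$, then $Z$ has a weak code.
\end{lem}

\begin{proof}
Let $U_a(x)=[\phi(x,a)]$, and take $f$ as in \eqref{uei}. By (B1) and (B3),
\[ f(a)=f(a')\iff[\forall x\,(\phi(x,a)\leftrightarrow\phi(x,a'))]=1\iff U_a=U_{a'}. \]
So the real tuple $f(a)$ has the same stabilizer in $\Aut(M)$ as $U_a$. Let $c$ list such a tuple for each member of $\CF$. Then $c$ has a finite $G_Z$-orbit and $\Aut(M/c)$ preserves $Z$. By saturation and homogeneity, $c$ is a weak code.
\end{proof}

\section{Imaginaries in the atomic case}\label{sec:at}

\begin{thm}\label{at}
If $T$ has EI and satisfies $\clubsuit$, then $T_{at}$ has weak EI.
\end{thm}

Fix a definable set $Z\subseteq D(M)$. We shall construct a set of predicates to which Lemma~\ref{code} applies.

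\subsection{Colourings}
Let $I$ be the set of atoms of $B$. For $i\in I$, let $D_i$ be the quotient of $D(M)$ by the relation $i\le[x=y]$, and let $x(i)$ be the class of $x$. Put $\Omega=\coprod_{i\in I}D_i$. We call the elements of $D(M)$ \emph{sections}, and identify $x$ with the set $\{x(i):i\in I\}\subseteq\Omega$. By (B2), for $\omega\in D_i$ there is a section $x^\omega$ that has value $\omega$ at $i$ and agrees with $x$ elsewhere.

Identify $U\in\CA$ with $\{x(i): x\in D(M),\ i\le U(x)\}$. Then $\CA$ is an algebra of subsets of $\Omega$, and $|U(x)|=|x\cap U|$. The \emph{support} of $U$ is its image in $I$. If $U(x)=[\phi(x,a)]$, the support consists of the atoms below $[\exists x\,\phi(x,a)]$, so its preimage in $\Omega$ belongs to $\CA$. Each $D_i$ also belongs to $\CA$.

A \emph{colouring} is a partition $P$ of $\Omega$ into finitely many nonempty predicates, its \emph{colours}, such that
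\begin{itemize}
\item the supports of any two colours are equal or disjoint;
\item each of these supports, called a \emph{block}, is infinite or a singleton.
\end{itemize}
A colour is \emph{wide} if its block is infinite. Every finite partition of $\Omega$ into predicates is refined by a colouring: cut the parts along one another's supports, and then cut the finite blocks into singletons.

The \emph{$P$-counts} of a section $x$ are the numbers $|x\cap U|\in\Nn\cup\{\infty\}$, $U\in P$. A \emph{presentation} is a colouring $P$ with a threshold $N\in\Nn$ such that membership of $x$ in $Z$ depends only on the \emph{truncated counts} $\min(N,|x\cap U|)$, $U\in P$. Presentations exist by Lemma~\ref{fv}.

Link two sections if they have the same truncated counts in some presentation. Let $X$ be the set of classes of the equivalence relation that these links generate, and write $\cls x$ for the class of $x$. Then $Z$ is a union of classes.

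\subsection{Adding a point}
Let $U$ be a wide colour of a colouring $P$, and let $x$ be a section. The block of $U$ is infinite, so it contains an atom $j$ such that $x$ meets the colour of $x(j)$ infinitely often. Replace $x(j)$ by a point of $U\cap D_j$, and call the result $x+U$. Whatever choices are made, the effect on the $P$-counts is to raise the count of $U$ by one (with $\infty+1=\infty$) and to leave the others unchanged.

\begin{lem}\label{ops}
For each wide colour $U$ of a presentation, $\tau_U\cls x=\cls{x+U}$ is a well-defined map $X\to X$. Taken over all presentations, these maps form a finite commuting set, and for some $N$ they all satisfy $\tau^{N+1}=\tau^N$.
\end{lem}

\begin{proof}
Let $U$ belong to the presentation $P$, and let $(P',N')$ be any presentation. Choose a colouring refining $P$ and $P'$, and a wide colour $W\subseteq U$ of it. The colour $U'\in P'$ containing $W$ is wide. The section $x+W$ has the same $P$-counts as $x+U$, and the same $P'$-counts as $x+U'$. Hence $\cls{x+U}=\cls{x+U'}$, and this class depends only on the truncated $P'$-counts of $x$. Since $P'$ was arbitrary, $\tau_U$ is well defined.

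We have also shown that $\tau_U=\tau_{U'}$. So all the maps arise from any one presentation $(P',N')$. Their commutativity and the identity $\tau^{N'+1}=\tau^{N'}$ can be read off from its counts.
\end{proof}

We call these maps \emph{operators}. For operators $\sigma,\tau$ and $\xi,\zeta\in X$,
\begin{equation}\label{anti}
\sigma\xi=\zeta\ \text{ and }\ \tau\zeta=\xi\quad\Longrightarrow\quad\xi=\zeta,
\end{equation}
because $\xi=\sigma^N\tau^N\xi=\sigma^{N+1}\tau^N\xi=\sigma\xi$. Also, suppose that $\omega\in D_i$ and $x(i)$ have wide colours $U$ and $V$, respectively, in some presentation. Comparing counts gives
\begin{equation}\label{exch}
\tau_V\cls{x^\omega}=\tau_U\cls x.
\end{equation}

\begin{lem}\label{key}
If $\omega\in\Omega$ has wide colours $U$ and $U'$ in two presentations $P$ and $P'$, then $\tau_U=\tau_{U'}$.
\end{lem}

\begin{proof}
Let $\omega\in D_i$ and $\xi=\cls x$. Some colour of the $P$-block of $i$ is met by $x$ infinitely often. We may assume that $x(i)$ has this colour: otherwise interchange the colours of $x$ at $i$ and at a suitable other atom of the block, which preserves the $P$-counts. Now $x^\omega$ is a possible choice of $x+U$, so $\cls{x^\omega}=\tau_U\xi$. Apply \eqref{exch} in $P'$. With $V'$ the $P'$-colour of $x(i)$, it gives
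\[ \tau_{V'}(\tau_U\xi)=\tau_{U'}\xi. \]
By symmetry, some operator also takes $\tau_{U'}\xi$ to $\tau_U\xi$. So $\tau_U\xi=\tau_{U'}\xi$ by \eqref{anti}.
\end{proof}

\subsection{The canonical partition}\label{canon}
Call an atom \emph{exceptional} if it is a singleton block of every presentation, and \emph{ordinary} otherwise. There are finitely many exceptional atoms. A point $\omega$ over an ordinary atom has a wide colour $U$ in some presentation. By Lemma~\ref{key} we may define $\tau_\omega=\tau_U$.

Let $\CC$ be the partition of $\Omega$ in which $\omega$ and $\omega'$ share a part exactly when one of the following holds:
\begin{itemize}
\item both lie over ordinary atoms, and $\tau_\omega=\tau_{\omega'}$;
\item both lie over the same exceptional atom, and $x^\omega\in Z\Leftrightarrow x^{\omega'}\in Z$ for every section $x$.
\end{itemize}
(The second relation is the $E^Z_a$ of \cite[\S3]{DH}.) Since $G_Z$ permutes the presentations, $\CC$ is $G_Z$-invariant.

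Moreover, $\CC$ is a finite set of predicates. To see this, fix a presentation $P$. A part over an exceptional atom is a union of colours of $P$. The other parts are indexed by operators, so there are finitely many of them. Over the infinite blocks of $P$, such a part is a union of colours of $P$. Over each of the finitely many remaining ordinary atoms $i$, it is the intersection of $D_i$ with a union of colours of a presentation in which the block of $i$ is infinite.

\begin{prop}\label{count}
If $|x\cap C|=|y\cap C|$ for all $C\in\CC$, then $x\in Z\Leftrightarrow y\in Z$.
\end{prop}

\begin{proof}
At an exceptional atom $i$, the points $x(i)$ and $y(i)$ lie in the same part. Replacing $x(i)$ by $y(i)$ affects neither the hypothesis nor membership in $Z$. So assume that $x$ and $y$ agree at the exceptional atoms. We show that $\cls x=\cls y$. Fix a presentation $(P,N)$.

Call a point over an ordinary atom \emph{frequent} if $x$ meets its part infinitely often, and \emph{rare} otherwise. Using $y$ gives the same notions. We need two observations.

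(a) \emph{If $\omega$ is frequent and $z$ differs from $x$ or from $y$ at finitely many atoms, then $\tau_\omega\cls z=\cls z$.} Indeed, $z$ has infinitely many points in the part of $\omega$, and infinitely many of them share a colour $U\in P$. Then $U$ is wide, $\tau_U=\tau_\omega$, and $z+U$ has the same $P$-counts as $z$.

(b) \emph{Over each ordinary atom $i$ there is a frequent point $\eta_i$.} Take a presentation in which the block of $i$ is infinite, and a colour of that block which $x$ meets infinitely often. Any point of this colour over $i$ will do.

Let $F$ be the set of ordinary atoms that are singleton blocks of $P$, or at which $x$ or $y$ has a rare point. This set is finite. Obtain $x'$ and $y'$ from $x$ and $y$ by putting $\eta_i$ at each $i\in F$. Make these changes one at a time. By \eqref{exch} and (a), a single change from $z$ to $z^{\eta_i}$ satisfies $\tau_{z(i)}\cls{z^{\eta_i}}=\tau_{\eta_i}\cls z=\cls z$. Therefore
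\[ \cls x=\Big(\prod_{i\in F}\tau_{x(i)}\Big)\cls{x'},\qquad \cls y=\Big(\prod_{i\in F}\tau_{y(i)}\Big)\cls{y'}. \]
By (a) and commutativity, the factors coming from frequent points can be deleted. The two products then coincide, since $x$ and $y$ have equally many points in each part consisting of rare points.

It remains to show that $\cls{x'}=\cls{y'}$. These sections agree on the singleton blocks of $P$, and all their other points are frequent. Let $\rho=\prod_U\tau_U^N$, where $U$ runs over the wide colours of $P$ that consist of frequent points. Then $\rho\cls{x'}$ and $\rho\cls{y'}$ have representatives with the same truncated counts: $N$ on the colours just mentioned, $0$ on the other wide colours, and equal values on the singleton blocks. So $\rho\cls{x'}=\rho\cls{y'}$. By (a), $\rho$ fixes both $\cls{x'}$ and $\cls{y'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{at}]
An automorphism fixing each $C\in\CC$ preserves the numbers $|x\cap C|$, so it preserves $Z$ by Proposition~\ref{count}. In view of \S\ref{canon}, Lemma~\ref{code} applies to $\CC$.
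\end{proof}

\begin{rem}
The threshold is essential. Let $Z\subseteq 2^{\Nn}$ be the (undefinable) set of sequences with a finite, even number of $1$'s. For any finitely supported $a$, colour $(i,\epsilon)\in\Nn\times2$ according to whether $\epsilon=a(i)$. The untruncated counts of each such colouring decide membership in $Z$. Yet only the trivial partition is coarser than all of them.
\end{rem}

\section{Imaginaries in the atomless case}\label{sec:atless}

\begin{thm}\label{atless}
If $T$ has EI and satisfies $\clubsuit$, then $T_{atomless}$ has weak EI.
\end{thm}

Fix a definable set $Z\subseteq D(M)$. For a finite subalgebra $\CF$ of $\CA$, let $h_\CF(x)$ be the least $U\in\CF$ with $U(x)=1$. This is the join of the atoms $W$ of $\CF$ with $W(x)\ne0$. Say that $\CF$ \emph{determines} $Z$ if membership of $x$ in $Z$ depends only on $h_\CF(x)$. Some $\CF$ does so, by Lemma~\ref{fv}, and then so does every larger finite subalgebra.

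\begin{lem}\label{meet}
If $\CF_1$ and $\CF_2$ determine $Z$, so does $\CH=\CF_1\cap\CF_2$.
\end{lem}

\begin{proof}
Let $\CG$ be the subalgebra generated by $\CF_1$ and $\CF_2$. We first show that, for any $y$, every $V\in\CG$ with $V\ge h_\CG(y)$ has the form $h_\CG(y')$. It is enough to treat $V=h_\CG(y)\cup W$ with $W$ an atom of $\CG$. Choose $z$ with $W(z)\ne0$, and an atom $W'$ of $\CG$ with $W(z)\cap W'(y)\ne0$. As $B$ is atomless, there is $v$ with $0<v<W(z)\cap W'(y)$. Then $y'=z*_vy$ is as required.

Now fix $x$. Among the $y$ with $h_\CH(y)=h_\CH(x)$ and $y\in Z\Leftrightarrow x\in Z$, choose one with $h_\CG(y)$ maximal. For $t\in\{1,2\}$, take $y'$ with $h_\CG(y')=h_{\CF_t}(y)\ge h_\CG(y)$. Then $h_{\CF_t}(y')=h_{\CF_t}(y)$, so $y'$ satisfies the same two conditions as $y$. Maximality gives $h_\CG(y)=h_{\CF_t}(y)\in\CF_t$. Thus $h_\CG(y)$ lies in $\CH$, and so it equals $h_\CH(y)=h_\CH(x)$. Since $\CG$ determines $Z$, the value $h_\CH(x)$ decides whether $y\in Z$, and hence whether $x\in Z$.
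\end{proof}

\begin{proof}[Proof of Theorem~\ref{atless}]
By Lemma~\ref{meet} there is a least finite subalgebra that determines $Z$. It is $G_Z$-invariant, and an automorphism fixing it pointwise preserves $Z$. Apply Lemma~\ref{code}.
\end{proof}

\section{Imaginaries in the presence of an ideal}\label{sec:mixed}

\begin{thm}\label{mixed}
If $T$ has EI and satisfies $\clubsuit$, then $T_{mixed}$ has weak EI.
\end{thm}

\begin{proof}
A definable set involving the sorts of $\bar M$ has the same canonical parameter as its pullback under $\pi$. So it suffices to find a weak code for a definable $Z\subseteq D(M)$. Let $M_0\models T_{at}$ be the reduct of $M$ that forgets $J$ and $\bar M$. The ideal $J$ is directed, and for $y\in D(M)$ we put
\[ Z_y=\{x\in D(M):\ x*_vy\in Z\text{ for all sufficiently large }v\in J\}. \]
Since $x*_vx=x$, we have $x\in Z\Leftrightarrow x\in Z_x$.

Fix $x$, $y$, a predicate $U$ and $n\in\Nn$. Then
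\[ U(x*_vy)=(U(x)\cap v)\cup(U(y)-v). \]
It follows that, for all sufficiently large $v\in J$,
\begin{align*}
U(x*_vy)\in J&\iff U(y)\in J,\\
|U(x*_vy)|\ge n&\iff U(y)\notin J\ \text{ or }\ |U(x)|\ge n.
\end{align*}
For the second line, note that both sides hold if $U(y)\notin J$. Otherwise take $v$ above $U(y)$ and above $\min(n,|U(x)|)$ atoms of $U(x)$.

Write $Z$ as in Lemma~\ref{fv} and substitute these equivalences. The relation $x\in Z_y$ becomes a finite Boolean combination of conditions $|U(x)|\ge n$, which are definable in $M_0$, and conditions $U(y)\in J$, which are conditions on $\pi(y)$ definable in $\bar M$. Hence there are only finitely many distinct sets $Z_y$, say $Z^1,\dots,Z^r$, and each is definable in $M_0$. Also $Z_y$ depends only on $\pi(y)$, and each $Y^k=\{\pi(y):Z_y=Z^k\}$ is definable in $\bar M$. We obtain
\[ Z=\bigcup_{k\le r}\big(Z^k\cap\pi^{-1}(Y^k)\big). \]

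The pairs $(Z^k,Y^k)$ were constructed from $Z$ without choices, so $G_Z$ permutes them. Take a weak code for each $Z^k$ in $M_0$ by Theorem~\ref{at}, and for each $Y^k$ in $\bar M$ by Theorem~\ref{atless}. Let $c$ list them all. Then $Z$ is definable over $c$. The subgroup of $G_Z$ fixing all the pairs has finite index, and the orbit of $c$ under it is finite. So $c$ is a weak code for $Z$.
\end{proof}

\subsection{Products and adeles}
We finish by deducing the theorem of the introduction. If $T$ satisfies $\clubsuit$, then $T^{eq}$ satisfies $\clubsuit$ and has EI. The product of the $M_i^{eq}$ is a model of $(T^{eq})_{at}$. It is $M^\sharp$ with the interpretable sorts $\prod_i(D/E)(M_i)=D/E^\sharp$ adjoined, so Theorem~\ref{at} gives (1). The algebra $\Pp(I)$ is atomless modulo the finite sets, so naming that ideal gives a model of $(T^{eq})_{mixed}$. Its quotient sorts are the $D/E^\flat$, and Theorem~\ref{mixed} gives (2).

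The imaginaries of the rational adele ring are obtained in \cite[\S5]{DH} by combining Theorem~\ref{mixed} with the uniform $p$-adic elimination of imaginaries of Hils and Rideau-Kikuchi, and then adjoining the real place. That deduction is unchanged, and we do not repeat it.

\end{document}
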